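# Interaction Graphs: Additives, Pointwise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiller's Interaction Graphs form a Geometry of Interaction whose quotient by observational equivalence is a denotational model of Multiplicative Additive Linear Logic (MALL). We give a short, self-contained proof of this theorem, for every value of the parameter of the construction. We show that the morphisms of the quotient are ordinary functions between sets of equivalence classes, so that the categorical laws and the universal property of the product can be checked on elements. Apart from the behaviour of axiom links, the geometry enters through one identity, $f::(a\otimes b)=(f::a)::b$. The trefoil property, on which the original proof rests, is not needed, and we recover it as a corollary.

## 1. Introduction

**Additives in the Geometry of Interaction.** Girard's Geometry of Interaction [2, 3] represents cut elimination by an operation of *execution* on untyped objects, and recovers types by orthogonality. The additives are a known obstacle. Executing a cut against a proof of $A\,\&\,B$ leaves behind part of the branch that was not chosen, so $\&$ is not a categorical product.

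**Interaction Graphs.** Seiller [9] overcame this obstacle in a model made of weighted graphs, which depends on a map $m:\,]0,1]\to[0,\infty]$. His main result is that, up to observational equivalence:

- the types, called *conducts*, form a non-degenerate $*$-autonomous category;
- certain conducts, called *behaviours*, form a full subcategory that is closed under the connectives and has products and coproducts;
- mix and weakening fail on behaviours that are neither empty nor full.

This is Theorem 21 below. The proof in [9] first establishes the associativity of execution and the *trefoil property*, an identity between the cycles of three overlapping graphs. It then forms an unquotiented $*$-autonomous category, whose axioms are checked by adapting [8]. Next it shows that observational equivalence is a congruence and that the structure descends to the quotient. Products are finally obtained from a distributivity project and an analysis of the residue of an additive cut.

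Later accounts keep the same foundation. Lucquin, Pellissier and Seiller [6] take associativity and the trefoil property as axioms. Maestracci and Seiller [7] derive both from cobordisms for a submodel, which they present as a double glueing in the sense of [4]. We know of no proof of the full theorem that takes another route.

**The present proof.** Call an equivalence class of elements of a conduct a *point*. Our key step, Proposition 18, says that a morphism is determined by the function it induces on points, and even by its values on a generating set. This has three consequences.

- Composition is composition of functions. The unquotiented category, the congruence argument and the descent of the structure all disappear.
- The $*$-autonomous laws are checked on pure tensors, as for vector spaces. This requires only the identity $f::(a\otimes b)=(f::a)::b$, in which $a$ and $b$ do not overlap.
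- A point of $\mathbf A\,\&\,\mathbf B$ is determined by its two projections. Pairings are therefore unique, and their existence is a computation on one element.

**About terminology and sources.** The definitions are Seiller's, and many go back to Girard [3]. We assume no result of [8, 9], but we reuse several of their arguments. Proposition 3 is proved by the path decomposition behind the three-term adjunction of [8]. Lemma 9 isolates a perturbation argument applied to the additives in [9, §§4.2–4.3]. The computations on wagers in Propositions 14 and 16 also come from [9, §4]. Describing an object by its points and tests is familiar from Chu spaces [1]. Our contribution is to use the perturbation argument to make the whole category concrete, and to derive the theorem from that.

## 2. Graphs and Cycles

### 2.1. Basic Definitions

Fix any map $m:\,]0,1]\to[0,\infty]$.

**Definition 1.** A *graph* $F$ has a finite set $V^F$ of vertices and an at most countable set of directed edges, with weights in $]0,1]$. The names of vertices matter, and those of edges do not.

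An *alternating path* between $F$ and $G$ is a non-empty sequence of edges, taken in turn from the two graphs, each starting where the previous one ends. The weight $\omega(\pi)$ of a finite path is the product of the weights of its edges. A *1-circuit* is a periodic bi-infinite alternating path, taken up to shift. Its weight is that of a least period.

Equivalently, a 1-circuit is an alternating cycle that is not a proper power, taken up to rotation.

**Definition 2.** The *execution* $F::G$ is the graph on the symmetric difference $V^F\,\Delta\,V^G$ whose edges are the finite alternating paths with both ends in that set. The *measurement* is
$$[\![F,G]\!]=\sum_{\pi}m(\omega(\pi))\in[0,\infty],$$
where $\pi$ ranges over the 1-circuits between $F$ and $G$.

Both are symmetric in $F$ and $G$. If the vertex sets are disjoint, then $F::G$ is the union $F\cup G$ and $[\![F,G]\!]=0$.

### 2.2. Execution in Two Steps

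**Proposition 3.** *If $V^A\cap V^B=\emptyset$, then for every graph $F$,*
$$F::(A\cup B)=(F::A)::B,\qquad [\![F,A\cup B]\!]=[\![F,A]\!]+[\![F::A,B]\!].$$

*Proof.* Both graphs have the vertex set $W=V^F\,\Delta\,(V^A\cup V^B)$. Take an alternating path between $F$ and $A\cup B$ with ends in $W$, and bracket its maximal segments that contain no edge of $B$. The ends of such a segment lie in $W\cup V^B$, hence outside $V^F\cap V^A$. The segment is therefore an edge of $F::A$, and the bracketed path alternates between $F::A$ and $B$.

Conversely, erasing the brackets in a path alternating between $F::A$ and $B$ gives a path alternating between $F$ and $A\cup B$, because an edge of $A$ cannot touch an edge of $B$. The two operations are mutually inverse and preserve ends and weights. This proves the first equality.

The same operations preserve least periods. They thus match the 1-circuits between $F$ and $A\cup B$ that use $B$ with the 1-circuits between $F::A$ and $B$. The remaining 1-circuits are those between $F$ and $A$. ∎

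## 3. The Additive Construction

As in [9], we compute in $\mathbb R\cup\{\infty\}$ with the rule that every sum or product involving $\infty$ equals $\infty$. This includes $0\cdot\infty$.

**Definition 4 (Projects).** A *project* with finite *carrier* $V$ is a pair $a=(w(a),\sum_i\alpha_iA_i)$. The *wager* $w(a)$ lies in $\mathbb R\cup\{\infty\}$. The formal sum is a finite non-empty family, taken up to reindexing, of graphs $A_i$ on $V$, the *slices*, with real coefficients $\alpha_i$. Put $u(a)=\sum_i\alpha_i$.

For $b=(w(b),\sum_j\beta_jB_j)$, on any carrier, define
$$\langle a,b\rangle=w(a)u(b)+u(a)w(b)+\sum_{i,j}\alpha_i\beta_j[\![A_i,B_j]\!],$$
$$a::b=\Big(\langle a,b\rangle,\ \sum_{i,j}\alpha_i\beta_j\,A_i::B_j\Big).$$
When the carriers are disjoint, we write $a\otimes b$ for $a::b$. When they are equal and $\lambda\in\mathbb R$, we put
$$a+\lambda b=\Big(w(a)+\lambda w(b),\ \sum_i\alpha_iA_i+\sum_j\lambda\beta_jB_j\Big).$$
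A graph $G$ is regarded as the project $(0,1\cdot G)$. The edgeless graph on $V$ is written $o_V$.

Directly from the definitions, $::$ is commutative, $\otimes$ is associative with unit $o_\emptyset$, and $u(a::b)=u(a)u(b)$. Execution and measurement distribute over $a+\lambda b$. Finally,
$$\langle a,o_V\rangle=w(a).\tag{1}$$

**Proposition 5.** *If $a$ and $b$ have disjoint carriers, then for every project $f$,*
$$f::(a\otimes b)=(f::a)::b.\tag{$\star$}$$
*In particular, comparing wagers, $\langle f,a\otimes b\rangle=\langle f::a,b\rangle$.*

*Proof.* Let $f$ have slices $F_k$ with coefficients $\gamma_k$. By Proposition 3, the two sides have the same slices, and both wagers expand to
$$w(f)u(a)u(b)+u(f)w(a)u(b)+u(f)u(a)w(b)+\sum_{i,j,k}\alpha_i\beta_j\gamma_k[\![F_k,A_i\cup B_j]\!].\qquad∎$$

**Corollary 6.** *If the carriers of $f$ and $a$ are disjoint from those of $g$ and $b$, then*
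$$(f\otimes g)::(a\otimes b)=(f::a)\otimes(g::b).$$
*In particular, $\langle f\otimes g,a\otimes b\rangle=\langle f,a\rangle u(g)u(b)+u(f)u(a)\langle g,b\rangle$.*

*Proof.* By $(\star)$, we have $a::(f\otimes g)=(f::a)\otimes g$ and $b::(g\otimes(f::a))=(g::b)\otimes(f::a)$. A third use of $(\star)$ combines these two steps. ∎

**Lemma 7 (Faxes).** *Let $\phi:Y\to Y'$ be a bijection between disjoint finite sets. Let $\mathrm{Fax}_\phi$ be the graph on $Y\cup Y'$ with edges $y\to\phi(y)$ and $\phi(y)\to y$ of weight $1$. If the carrier of $a$ contains $Y$ and is disjoint from $Y'$, then $\mathrm{Fax}_\phi::a$ is $a$ with $Y$ renamed along $\phi$.*

*Proof.* No edge of a slice $A_i$ touches $Y'$, so a fax edge cannot stand between two edges of $A_i$. Hence there are no 1-circuits. For the same reason, an edge of the execution is a single edge of $A_i$, prolonged by the unique suitable fax edge at each end that lies in $Y$. ∎

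## 4. Localised Connectives

Every set of projects below comes with a carrier, shared by its elements.

**Definition 8 (Conducts and points).** For a set $E$ of projects, $E^\perp$ is the set of projects $x$ on the same carrier such that $\langle x,e\rangle\notin\{0,\infty\}$ for all $e\in E$. A *conduct* is a set $\mathbf A=\mathbf A^{\perp\perp}$, and $E$ *generates* $\mathbf A$ if $\mathbf A=E^{\perp\perp}$.

Two elements $a,b\in\mathbf A$ are *observationally equivalent* if $\langle a,x\rangle=\langle b,x\rangle$ for all $x\in\mathbf A^\perp$. The classes $[a]$ are the *points* of $\mathbf A$. They form a set $|\mathbf A|$.

As always, $E^{\perp\perp\perp}=E^\perp$. A project with infinite wager is orthogonal to nothing. So on each carrier, the full set $\mathbf T$ and the empty set $\mathbf 0$ are conducts, each the orthogonal of the other. The conduct $\mathbf T$ has exactly one point.

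**Lemma 9 (Perturbation).** *Let $a\in E^\perp$, and let $n$ be any project on the same carrier. The following are equivalent:*

1. *$\langle n,e\rangle=0$ for all $e\in E$;*
2. *$a+\lambda n\in E^\perp$ for all $\lambda\in\mathbb R$;*
3. *$\langle n,e\rangle=0$ for all $e\in E^{\perp\perp}$.*

*In particular, two elements $a,b$ of $E^\perp$ that have the same measurements against $E$ are equivalent.*

*Proof.* For $e\in E$, the number $\langle a,e\rangle+\lambda\langle n,e\rangle$ avoids $0$ and $\infty$ for all $\lambda$ exactly when $\langle n,e\rangle=0$. So conditions 1 and 2 are equivalent. Condition 2 is unchanged when $E$ is replaced by $E^{\perp\perp}$, so it is also equivalent to condition 3. For the last claim, take $n=a-b$. ∎

### 4.1. Multiplicatives

**Definition 10.** For sets with disjoint carriers, let $D\odot E=\{d\otimes e\mid d\in D,\ e\in E\}$. For conducts with disjoint carriers, define, on the union of the carriers,
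$$\mathbf A\otimes\mathbf B=(\mathbf A\odot\mathbf B)^{\perp\perp},\qquad \mathbf A\mathbin{⅋}\mathbf B=(\mathbf A^\perp\otimes\mathbf B^\perp)^\perp,\qquad \mathbf A\multimap\mathbf B=\{f\mid f::\mathbf A\subseteq\mathbf B\}.$$
The units are $\bot=\{o_\emptyset\}^\perp$ and $\mathbf 1=\bot^\perp$.

**Lemma 11.** *Let $D,E$ have disjoint carriers, and let $f$ be a project on their union. Then*
$$f\in(D\odot E)^\perp\iff f::D\subseteq E^\perp\iff f::E\subseteq D^\perp.$$
*Consequently, if $D$ generates $\mathbf A$ and $E$ generates $\mathbf B$, then $D\odot E$ generates $\mathbf A\otimes\mathbf B$, and*
$$\mathbf A\multimap\mathbf B=(D\odot\mathbf B^\perp)^\perp=\{f\mid f::D\subseteq\mathbf B\}.$$

*Proof.* By $(\star)$, $\langle f,d\otimes e\rangle=\langle f::d,e\rangle=\langle f::e,d\rangle$, which gives the equivalences. They show that $(D\odot E)^\perp$ is unchanged when either set is replaced by its bi-orthogonal. The consequences follow. ∎

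Thus $\otimes$ is associative and commutative on conducts, with unit $\mathbf 1$, and $\mathbf A\multimap\mathbf B=(\mathbf A\otimes\mathbf B^\perp)^\perp$. This gives the equalities of sets
$$(\mathbf A\otimes\mathbf B)\multimap\mathbf C=\mathbf A\multimap(\mathbf B\multimap\mathbf C),\qquad \mathbf A\multimap\bot=\mathbf A^\perp.\tag{2}$$

### 4.2. Additives

**Definition 12.** For conducts $\mathbf A,\mathbf B$ with disjoint carriers $X,Y$, let
$$\mathbf A\,\&\,\mathbf B=\big((\mathbf A^\perp\odot\{o_Y\})\cup(\mathbf B^\perp\odot\{o_X\})\big)^\perp,\qquad \mathbf A\oplus\mathbf B=(\mathbf A^\perp\,\&\,\mathbf B^\perp)^\perp.$$
The conduct $\mathbf A$ is a *behaviour* if both $\mathbf A$ and $\mathbf A^\perp$ are stable under $a\mapsto a+\lambda o_X$ for all real $\lambda$. A behaviour is *proper* if it is neither empty nor full.

By Lemma 11,
$$x\in\mathbf A\,\&\,\mathbf B\iff x::o_Y\in\mathbf A\ \text{ and }\ x::o_X\in\mathbf B.\tag{3}$$

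**Lemma 13.** *The conduct $E^\perp$ is a behaviour if and only if $w(e)=w(x)=0$ for every pair $(e,x)\in E\times E^\perp$.*

*Proof.* If there is no such pair, then $E^\perp$ is $\mathbf T$ or $\mathbf 0$, and both conditions hold. Otherwise, apply Lemma 9 with $n=o_V$, where $V$ is the carrier, and use (1). It shows that $E^\perp$ is stable exactly when $w$ vanishes on $E$, and that $E^{\perp\perp}$ is stable exactly when $w$ vanishes on $E^\perp$. ∎

Because the criterion ranges over pairs, the next proof needs no separate cases for $\mathbf 0$ and $\mathbf T$.

**Proposition 14.** *Behaviours are closed under $(\cdot)^\perp$, $\otimes$, $⅋$, $\multimap$, $\&$ and $\oplus$.*

*Proof.* The definition is self-dual, so it suffices to apply Lemma 13 to $(\mathbf A\odot\mathbf B)^\perp$ and to $\mathbf A\,\&\,\mathbf B$.

Let $a\in\mathbf A$, $b\in\mathbf B$ and $x\in(\mathbf A\odot\mathbf B)^\perp$. Since $x::a\in\mathbf B^\perp$, we get $w(b)=0$ and $\langle x,a\rangle=w(x::a)=0$. Symmetrically $w(a)=0$, so $w(a\otimes b)=0$. The same argument applies to $a+o_X$, so $w(x)=\langle x,a+o_X\rangle-\langle x,a\rangle=0$.

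Now let $x\in\mathbf A\,\&\,\mathbf B$ and, say, $e=a'\otimes o_Y$ with $a'\in\mathbf A^\perp$. By (3), $x::o_Y\in\mathbf A$. Hence $w(x)=w(x::o_Y)=0$ and $w(e)=w(a')=0$. ∎

### 4.3. Some Properties

**Proposition 15.** *Proper behaviours exist if and only if $m$ takes a value other than $0$ and $\infty$.*

*Proof.* If $m$ takes no such value, two projects of wager $0$ are never orthogonal. By Lemma 13, no behaviour is then proper.

Suppose $0<m(t)<\infty$. On a one-element set $V$, let $a$ and $b$ be single loops of weights $t$ and $1$, so that $\langle a,b\rangle=m(t)$. The elements of $E=\{a+\lambda o_V\mid\lambda\in\mathbb R\}$ have wager $0$, and $b\in E^\perp$. For $x\in E^\perp$, the number $\langle x,a\rangle+\lambda w(x)$ is never $0$ or $\infty$, so $w(x)=0$. Thus $E^\perp$ is a proper behaviour. ∎

As in [9, §4.4], the mix rule is the inclusion $\mathbf A\otimes\mathbf B\subseteq\mathbf A\mathbin{⅋}\mathbf B$, and the weakening rule extends a project by an edgeless graph.

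**Proposition 16 (No mix, no weakening).**

1. *If $\mathbf A,\mathbf B$ are proper behaviours, then $\mathbf A\otimes\mathbf B\not\subseteq\mathbf A\mathbin{⅋}\mathbf B$.*
2. *Let $f\in\mathbf A\multimap\mathbf B$, where $\mathbf A\neq\mathbf 0$ and $\mathbf B\neq\mathbf T$, and let $\mathbf C$ be a non-empty behaviour with carrier $Z$. Then $f\otimes o_Z\notin(\mathbf A\otimes\mathbf C)\multimap\mathbf B$.*

*Proof.* Every non-empty behaviour contains a project with $u=w=0$. This is clear for $\mathbf T$. In a proper behaviour on $V$, take $c-u(c)o_V$ for any element $c$.

For the first claim, choose such projects $a\in\mathbf A$ and $b\in\mathbf B$, and any $a'\in\mathbf A^\perp$, $b'\in\mathbf B^\perp$. Corollary 6 gives $\langle a\otimes b,a'\otimes b'\rangle=0$.

For the second, choose such a project $c\in\mathbf C$, and any $a\in\mathbf A$, $b'\in\mathbf B^\perp$. Corollary 6 gives $\langle f\otimes o_Z,(a\otimes b')\otimes c\rangle=0$. ∎

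## 5. Denotational Semantics

From now on, the conducts in a formula are first replaced by copies with disjoint carriers; [9, §5.1] fixes particular copies. All our constructions commute with renaming of vertices. The choice is therefore immaterial, and we identify the points of a conduct with those of its copies.

### 5.1. Observational Equivalence

**Definition 17.** The objects of $\mathsf{Cond}$ are the conducts with carrier in $\mathbb N$, and $\mathrm{Hom}(\mathbf A,\mathbf B)=|\mathbf A\multimap\mathbf B|$. Composition is $[g]\circ[f]=[f::g]$. We write $\mathsf{Behav}$ for the full subcategory of behaviours.

The next proposition shows, among other things, that this defines a category.

**Proposition 18 (Morphisms are functions).** *Each $\varphi=[f]\in|\mathbf A\multimap\mathbf B|$ induces a function $|\mathbf A|\to|\mathbf B|$ by $\varphi[a]=[f::a]$. Moreover:*

1. *if $D$ generates $\mathbf A$, then $\varphi$ is determined by the values $\varphi[d]$ for $d\in D$;*
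2. *if $g\in\mathbf B\multimap\mathbf C$, then $f::g$ lies in $\mathbf A\multimap\mathbf C$ and induces the composite function.*

*Hence $\mathsf{Cond}$ is a category, and $\mathbf A\mapsto|\mathbf A|$ is a faithful functor to sets.*

*Proof.* For $a\in\mathbf A$ and $b'\in\mathbf B^\perp$,
$$\langle f::a,b'\rangle=\langle f,a\otimes b'\rangle=\langle f::b',a\rangle.$$
By Lemma 11, $a\otimes b'\in(\mathbf A\multimap\mathbf B)^\perp$ and $f::b'\in\mathbf A^\perp$. So this number depends only on $[f]$, $[a]$ and $b'$, and the function is well defined.

The values $\varphi[d]$ determine the measurements of $f$ against $D\odot\mathbf B^\perp$. Since $\mathbf A\multimap\mathbf B=(D\odot\mathbf B^\perp)^\perp$, they determine $[f]$ by Lemma 9.

The carriers of $g$ and $a$ are disjoint, so $(\star)$ gives
$$(f::g)::a=f::(g\otimes a)=g::(f::a).$$
This proves the second claim. By Lemma 7, the fax between two copies of $\mathbf A$ induces the identity. We have thus identified the morphisms with a class of functions that contains the identities and is closed under composition. ∎

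We use Greek letters for points, and treat a point of $\mathbf A\multimap\mathbf B$ as the function it induces.

### 5.2. A $*$-autonomous Category

**Proposition 19.** *The category $(\mathsf{Cond},\otimes,\mathbf 1,\multimap)$ is symmetric monoidal closed, and $\bot$ is dualizing.*

*Proof.* *Pure tensors.* The point $[a]\otimes[b]:=[a\otimes b]$ of $\mathbf A\otimes\mathbf B$ is well defined. Indeed, for $x\in(\mathbf A\otimes\mathbf B)^\perp$ we have $\langle x,a\otimes b\rangle=\langle x::b,a\rangle$ with $x::b\in\mathbf A^\perp$, and symmetrically.

By Lemma 11 and Proposition 18, a morphism out of an iterated tensor product is determined by its values on pure tensors of points. For a factor $\mathbf 1$, the point $*=[o_\emptyset]$ suffices.

*Monoidal structure.* Let $\varphi=[f]$ and $\psi=[g]$ be morphisms. By Corollary 6 and Lemma 11, $f\otimes g$ represents a morphism $\varphi\otimes\psi$ such that
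$$(\varphi\otimes\psi)(\alpha\otimes\beta)=\varphi(\alpha)\otimes\psi(\beta).$$
This formula characterises it, so it does not depend on the representatives.

The associator, the symmetry and the unitors are the faxes of the canonical bijections between carriers. By Lemma 7 they act by renaming, so they are invertible and satisfy
$$(\alpha\otimes\beta)\otimes\gamma\mapsto\alpha\otimes(\beta\otimes\gamma),\qquad \alpha\otimes\beta\mapsto\beta\otimes\alpha,\qquad \alpha\otimes *\mapsto\alpha,\qquad *\otimes\alpha\mapsto\alpha.$$
In each functoriality, naturality or coherence axiom, these formulas give the two sides the same value on every pure tensor. All the axioms therefore hold.

*Closure.* The first equality of (2) is a bijection
$$\Lambda:\mathrm{Hom}(\mathbf A\otimes\mathbf B,\mathbf C)\to\mathrm{Hom}(\mathbf A,\mathbf B\multimap\mathbf C).$$
By $(\star)$, $(\Lambda\varphi)(\alpha)(\beta)=\varphi(\alpha\otimes\beta)$. So $\Lambda$ is the usual currying of functions, and is natural.

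*Duality.* By (2), $(\mathbf A\multimap\bot)\multimap\bot=\mathbf A$. The canonical morphism from $\mathbf A$ to this conduct sends $[a]$ to the function $[a']\mapsto[a'::a]$ on $|\mathbf A^\perp|$. Execution is commutative, so this is the function induced by $[a]$ itself. The canonical morphism is thus the identity. ∎

### 5.3. Products and Coproducts

**Proposition 20.** *In $\mathsf{Cond}$, the object $\mathbf T$ is terminal and $\mathbf 0$ is initial. If $\mathbf A,\mathbf B$ are behaviours, then $\mathbf A\,\&\,\mathbf B$ is their product and $\mathbf A\oplus\mathbf B$ is their coproduct.*

*Proof.* By duality, it suffices to treat $\mathbf T$ and $\&$. The conduct $\mathbf C\multimap\mathbf T$ is full, so it has exactly one point.

*Projections.* Let $X,Y$ be the carriers of $\mathbf A,\mathbf B$. By $(\star)$, Lemma 7 and (3), the projects $\mathrm{Fax}\otimes o_Y$ and $\mathrm{Fax}\otimes o_X$ represent morphisms from $\mathbf A\,\&\,\mathbf B$ to $\mathbf A$ and to $\mathbf B$, with
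$$\pi_1[x]=[x::o_Y],\qquad \pi_2[x]=[x::o_X].$$

*Uniqueness.* These two points determine $\langle x,a'\otimes o_Y\rangle$ and $\langle x,b'\otimes o_X\rangle$ for all $a'\in\mathbf A^\perp$ and $b'\in\mathbf B^\perp$. By Lemma 9, they determine $[x]$. By Proposition 18, a morphism into $\mathbf A\,\&\,\mathbf B$ is then determined by its two components.

*Existence.* Let $f\in\mathbf C\multimap\mathbf A$ and $g\in\mathbf C\multimap\mathbf B$. We need a project $h$ such that, for each $c\in\mathbf C$, the project $(h::c)::o_Y$ lies in $\mathbf A$ and is equivalent to $f::c$, and symmetrically for $\mathbf B$.

If $\mathbf B$ is full, the condition on $\mathbf B$ is automatic, and $h=f\otimes o_Y$ works. The case where $\mathbf A$ is full is symmetric. Otherwise, take
$$h=f\otimes o_Y+g\otimes o_X.$$
Given $c\in\mathbf C$, put $a=f::c\in\mathbf A$ and $b=g::c\in\mathbf B$. Corollary 6 gives
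$$(h::c)::o_Y=a+r,\qquad\text{where } r=(b::o_Y)\otimes o_X.$$
The project $r$ has no edges, and its wager is $w(b)$. For $a'\in\mathbf A^\perp$ we therefore have $\langle r,a'\rangle=w(b)u(a')+u(b)w(a')$. Both wagers vanish by Lemma 13, because $\mathbf B^\perp$ and $\mathbf A$ are non-empty. So $a+r$ lies in $\mathbf A$ and is equivalent to $a$. The other component is symmetric. ∎

### 5.4. The Model

**Theorem 21 (Seiller).** *For every map $m:\,]0,1]\to[0,\infty]$, the following hold.*

1. *$\mathsf{Cond}$ is a $*$-autonomous category in which $\mathbf 1\not\cong\bot$ and $\otimes\not\cong ⅋$.*
2. *Its full subcategory $\mathsf{Behav}$ is closed under $\otimes$, $⅋$, $\multimap$ and $(\cdot)^\perp$. It has finite products $(\&,\mathbf T)$ and finite coproducts $(\oplus,\mathbf 0)$. It contains neither $\mathbf 1$ nor $\bot$, and in it $\mathbf 0\not\cong\mathbf T$, $\otimes\not\cong ⅋$ and $\&\not\cong\oplus$.*
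3. *Mix and weakening fail for all proper behaviours. These exist exactly when $m$ takes a value other than $0$ and $\infty$. In that case $\otimes$, $⅋$, $\&$ and $\oplus$ are pairwise non-isomorphic on $\mathsf{Behav}$.*

*Proof.* After Propositions 14–16 and 18–20, it remains only to separate the units and the connectives.

Let $d$ be the project on the empty carrier with wager $1$ and one slice of coefficient $0$. Then $d\in\bot$, so $\mathbf 1$ and $\bot$ are not behaviours, by Lemma 13. Since $u(d\otimes d)=w(d\otimes d)=0$, no project is orthogonal to $d\otimes d$. Hence $\bot\multimap\mathbf 1=(\bot\odot\bot)^\perp$ is empty. This separates $\bot=\bot\otimes\mathbf 1$ from $\mathbf 1=\bot\mathbin{⅋}\mathbf 1$.

The behaviours $\mathbf 0$ and $\mathbf T$ are not isomorphic, since only $\mathbf T$ has a point. On the pair $(\mathbf 0,\mathbf T)$, the connectives $\otimes$ and $\&$ give $\mathbf 0$, while $⅋$ and $\oplus$ give $\mathbf T$.

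Finally, let $\mathbf A$ be proper. Then $\mathbf A\otimes\mathbf T$ contains a project of infinite wager, and $\mathbf A$ contains none. Execution preserves infinite wagers, so there is no morphism from $\mathbf A\otimes\mathbf T$ to $\mathbf A\cong\mathbf A\,\&\,\mathbf T$. Thus $\otimes\not\cong\&$, and dually $⅋\not\cong\oplus$. ∎

*Remark.* The condition on $m$ in part 3 cannot be dropped. Without proper behaviours, $\mathsf{Behav}$ is equivalent to the two-element Boolean algebra, which satisfies mix and weakening. Seiller observes this collapse for $m=\infty$ in [9, §7].

## 6. Further Consequences

The proof of Theorem 21 is complete. We now recover three companion statements of [9].

### 6.1. The Trefoil Property

The device in the next proof, writing every cut as a wiring applied to a tensor product, comes from Girard's execution formula [2]; see also [5].

**Corollary 22.** *If no vertex belongs to all three carriers, then $(f::g)::h$ is symmetric in $f,g,h$. In particular,*
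$$\langle f::g,h\rangle=\langle g::h,f\rangle=\langle h::f,g\rangle.$$

*Proof.* Given two projects $p,q$, split each shared vertex into two fresh twins, one for each project. Call the results $\tilde p,\tilde q$, and let $k$ be the fax joining the twins. By $(\star)$ and Lemma 7,
$$(\tilde p\otimes\tilde q)::k=(k::\tilde p)::\tilde q=p::q.$$
Now split all the shared vertices of $f,g,h$. Let $k$ join the twins that come from $f$ and $g$, and let $l$ join the others. By $(\star)$, Corollary 6 and two uses of the identity above,
$$(\tilde f\otimes\tilde g\otimes\tilde h)::(k\otimes l)=\big(((\tilde f\otimes\tilde g)::k)\otimes\tilde h\big)::l=(f::g)::h.$$
The left-hand side is symmetric, since $k\otimes l$ joins all the twins. ∎

For graphs, this says that $[\![F,G]\!]+[\![F::G,H]\!]$ is symmetric. Taking for $m$ the indicator function of one weight counts the 1-circuits of that weight. These sets are countable, so the weight-preserving bijections of [9, §2.2] follow as well.

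### 6.2. Before the Quotient

**Proposition 23.** *Conducts, with the projects of $\mathbf A\multimap\mathbf B$ as morphisms, form a $*$-autonomous category. The map $f\mapsto[f]$ to $\mathsf{Cond}$ preserves this structure.*

*Proof.* In a composable triple $f,g,h$, the carriers of $f$ and $h$ are disjoint, so both bracketings equal $g::(f\otimes h)$. The tensor is functorial by Corollary 6.

By Lemma 7, composing with a fax is renaming. The identity laws, and the naturality and coherence of the structural faxes, thus reduce to those of disjoint union of sets.

Currying is the equality (2). It is natural because $f::(g\otimes\mathrm{Fax})=(f::g)::\mathrm{Fax}$ is a renaming of $f::g$. The canonical map to the double dual is obtained from an identity by uncurrying, a symmetry and currying. It is therefore the identity fax. These are the projects used in Proposition 19. ∎

### 6.3. Finite Representatives

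Call a project *plain* if its coefficients are $1$ and each slice is a disjoint union of transpositions. Here a transposition is a pair of opposite edges of weight $1$ between distinct vertices, and isolated vertices are allowed. A plain project of wager $0$ is *successful* [9, §6.1]. Plain projects are finite objects.

**Proposition 24.** *Interpret atoms by behaviours. The point denoted by a MALL proof of a formula, with additive units allowed, has a successful representative.*

*Proof.* The structure in Section 5 is built from faxes and edgeless graphs by renaming, sum and execution. The first two operations preserve plainness.

So does execution. Between two disjoint unions of transpositions, an edge of the execution is determined by its source, and its reverse is also an edge. It cannot be a loop: the path would equal its own reverse, and its middle would be a loop or two consecutive edges of one graph.

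The point therefore has a plain representative in a behaviour. If the behaviour is proper, the wager is $0$ by Lemma 13. If it is full, the edgeless graph represents its only point. ∎

## 7. Conclusion

### 7.1. Results

Seiller's model of MALL is a category of sets and functions. The identity $(\star)$ and the faxes supply the multiplicative morphisms, and formal sums supply the pairings. The perturbation lemma reduces every equation between morphisms to an equation on generators, and it also characterises the behaviours.

### 7.2. Perspectives

The comparison with operator algebras in [9, §§7–8] is independent of the theorem proved here, and we have not revisited it. Seiller notes there that carrying his categorical results over to Girard's hyperfinite construction would require a trefoil property for operators. Our proof suggests that operator versions of $(\star)$ and Lemma 7 would be enough. We have not carried out that verification.
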